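\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Int}{int}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}

\title{Minimal sets with nonempty interior in manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 37B05, Secondary: 37B45, 54F15}
\keywords{minimal map, minimal set, manifold with boundary, skew product, Peano continuum}

\begin{document}
\begin{abstract}
We construct minimal maps on all compact connected PL manifolds of dimension at least three with positive first Betti number, including those with boundary. It follows that every manifold of dimension at least three has a self-map with a proper minimal set with nonempty interior. This solves a problem of Kolyada, Snoha and Trofimchuk.
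\end{abstract}
\maketitle

\section{Introduction}

A continuous self-map of a compact metric space is \emph{minimal} if every forward orbit is dense. A \emph{minimal set} of a continuous map $f:M\to M$ is a nonempty compact set $K$ with $f(K)\subset K$ on which $f$ is minimal. If $f$ is a homeomorphism, then the boundary of $K$ is invariant, so for connected $M$ the set $K$ is nowhere dense or equal to $M$. For a similar reason, a manifold with nonempty boundary has no minimal homeomorphism.

Noninvertible maps need not preserve boundaries, but on surfaces both conclusions survive. Blokh, Oversteegen and Tymchatyn~\cite{BOT} proved that the only connected $2$-manifolds, with or without boundary, which admit minimal maps are the torus and the Klein bottle. Kolyada, Snoha and Trofimchuk~\cite{KST08} proved that proper minimal sets on compact connected $2$-manifolds are nowhere dense. They state as an open problem whether this holds in higher dimensions, along with the related question of which manifolds admit minimal maps~\cite[Introduction]{KST14}.

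We show that both conclusions fail in every dimension greater than two. We begin with skew products. Glasner and Weiss~\cite{GW}, and for noninvertible bases Dirb\'ak and Mali\v{c}k\'y~\cite{DM}, extend infinite minimal systems to minimal skew products whose fiber has enough homeomorphisms, for example a closed connected manifold or the Hilbert cube. Fiber homeomorphisms cannot do this for a disk. Our main construction (Section~\ref{sec:construction}) needs no homogeneity of the fiber.

\begin{thma}
Let $(Z,T)$ be an infinite minimal system and $Y$ a Peano continuum without free arcs. Then $Z\times Y$ admits a minimal map of the form $(z,y)\mapsto(Tz,F(z,y))$.
\end{thma}

In particular, the solid torus admits a minimal map. The method comes from Roth~\cite{Roth}. In his Theorem~B, using a technique he credits to \v{S}pitalsk\'y, a dendrite map is built along a growing sequence of trees. Each new arc is sent into the part already built, so that all its points eventually fall to one fixed point. In Section~5 of the same paper an aperiodic base system serves as a timer which tells the fiber maps when to act. We combine these two devices. Our approximating maps pass through growing trees and eventually crush each fiber to one point, and the timer lets us steer that point into any open set. Since a minimal map is onto, the main work is to recover surjectivity in the limit. The general plan of treating one open set at a time along a long orbit segment of the base is familiar from~\cite{GW}.

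In Section~\ref{sec:manifolds} we turn to manifolds which are not products. Fathi and Herman~\cite{FH} found minimal diffeomorphisms on closed connected manifolds with a smooth locally free circle action. Boro\'nski and Kozlowski~\cite{BK} showed that a compact manifold of dimension at least two with a minimal homeomorphism also has a minimal noninvertible map. We need only a homological hypothesis.

\begin{thmb}
Every compact connected PL manifold of dimension at least three with positive first Betti number admits a minimal map. The manifold may have boundary.
\end{thmb}

For $3$-manifolds with nonempty boundary and for closed orientable $4$-manifolds the hypothesis is also necessary (Corollary~\ref{cor:class}). Finally, in Section~\ref{sec:solution} we answer the question from~\cite{KST14} about minimal sets:

\begin{thmc}
Every manifold of dimension at least three has a continuous self-map with a proper minimal set whose interior is nonempty.
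\end{thmc}

\section{Definitions and notation}

All maps are continuous, and manifolds are metrizable and may have boundary. We write $\TT=\R/\mathbb{Z}$. A \emph{minimal system} $(Z,T)$ is a compact metric space with a minimal map. For each nonempty open $U\subset Z$ there is then $m$ such that every orbit enters $U$ within $m$ steps. If $Z$ is infinite, then $T$ has no periodic points.

A \emph{Peano continuum} $Y$ is a compact, connected, locally connected metric space with more than one point. Every connected open set $D\subset Y$ is arcwise connected~\cite[Theorem 8.26]{Nadler}. Hence any two points of $D$ lie in a connected open set whose closure is contained in $D$. An arc in $Y$ is \emph{free} if removing its endpoints leaves an open subset of $Y$. We call a closed set $E\subset Y$ \emph{negligible} if $D\setminus E$ is nonempty and connected for every nonempty connected open $D\subset Y$. Finite unions of negligible sets are negligible.

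A \emph{tree} is a finite connected graph without cycles, possibly a single point. Trees are absolute retracts, so a map from a closed subset of a metric space into a tree extends to the whole space.

\section{Minimal extensions with a prescribed fiber}\label{sec:construction}

Fix an infinite minimal system $(Z,T)$. In this section we construct minimal extensions of $T$, in a setting wide enough for both Theorems A and B.

Subsection~\ref{sec:sweeps} describes the setting. Subsection~\ref{sec:trees} introduces the approximating maps, and Subsection~\ref{sec:stages} surrounds their graphs by open sets called stages. Subsections~\ref{sec:shrink} and~\ref{sec:trap} give two ways to refine a stage. Subsection~\ref{sec:limit} passes to the limit.

\subsection{Sweeps}\label{sec:sweeps}\strut\\
A \emph{sweep} of a compact metric space $X$ consists of a Peano continuum $Y$, a surjection $q:Z\times Y\to X$, and a map $r:X\to Z$ with $r(q(z,y))=z$. We write $X_z=r^{-1}(z)$ for the \emph{fibers} and $q_z:Y\to X_z$ for the surjections $q(z,\cdot)$. The map $r$ is open, since $r(O)$ is the projection of $q^{-1}(O)$. A map $F:X\to Y$ induces
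\[
\hat F:X\to X,\qquad \hat F(x)=q\big(Tr(x),F(x)\big),
\]
which sends $X_z$ into $X_{Tz}$. A reader interested only in Theorems A and C may take $X=Z\times Y$ and let $q$ be the identity.

A closed set $E\subset X$ is \emph{thin} if $E\cap X_z$ is nowhere dense in $X_z$ for every $z$. A closed set $E\subset Y$ is \emph{thin} if $q(Z\times E)$ is thin. Finite unions of thin sets are thin. A point $x\in X_z$ is \emph{avoidable} if $q_z^{-1}(x)$ is negligible. For $W\subset Y$ let $W^*$ denote the interior of $q(Z\times W)$ in $X$, and note that $W^*\cap X_z\subset q_z(W)$. A point $z\in Z$ is \emph{regular} if avoidable points are dense in $X_z$ and $W^*$ meets $X_z$ for every nonempty open $W\subset Y$. The sweep is \emph{admissible} if
\begin{enumerate}[label=(\alph*)]
\item\label{it:arcs} any two distinct points of a connected open set $D\subset Y$ are joined by a thin arc in $D$, and
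\item\label{it:regular} some forward orbit of $T$ consists of regular points.
\end{enumerate}

\begin{proposition}\label{prop:main}
For every admissible sweep there is a map $F:X\to Y$ such that $\hat F$ is minimal.
\end{proposition}

Until the proposition is proved we fix an admissible sweep. By~\ref{it:arcs} the points of $Y$ are thin, so no fiber has an isolated point.

\begin{lemma}\label{lem:sections}
Let $O\subset X$ be open, $E\subset X$ thin, and $C\subset r(O)$ compact. Then there is a thin set $K\subset O\setminus E$ with $C\subset r(K)$.
\end{lemma}
\begin{proof}
For each $z\in C$ there is $y$ with $q(z,y)\in O\setminus E$, and hence a compact neighborhood $C'$ of $z$ with $q(C'\times\{y\})\subset O\setminus E$. Cover $C$ by finitely many such neighborhoods and let $K$ be the union of the corresponding sets $q(C'\times\{y\})$. It is compact and meets each fiber in a finite set.
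\end{proof}

\subsection{Maps through trees}\label{sec:trees}\strut\\
A \emph{tree map} is a map $F:X\to Y$ of the form $\iota\circ\rho$, where $\Gamma$ is a tree, $\rho:X\to\Gamma$, $\iota:\Gamma\to Y$, and $\iota(\Gamma)$ is thin. For a tree map the set $\hat F(X)$ is thin. We change such maps by grafting arcs onto $\Gamma$.

\begin{lemma}\label{lem:graft}
Let $F$ be a tree map, let $K\subset U\subset X$ with $K$ compact and $U$ open, and let $D\subset Y$ be a connected open set containing $F(K)$ and a point $w$. Then there is a tree map $F'$ such that $F'=w$ on $K$, $F'=F$ off $U$, and $F'(x)\in D$ whenever $F'(x)\neq F(x)$.
\end{lemma}
\begin{proof}
Choose finitely many disjoint subtrees $\Gamma_i\subset\iota^{-1}(D)$ whose interiors cover $\rho(K)$. The open sets $U_i=U\cap\rho^{-1}(\Int\Gamma_i)$ have disjoint closures, and $K_i=K\cap\rho^{-1}(\Gamma_i)$ is a compact subset of $U_i$. Attach to $\Gamma$ a new arc $\alpha_i$ at a point of $\Gamma_i$. By~\ref{it:arcs} we can extend $\iota$ so that it maps $\alpha_i$ onto a thin subset of $D$ and the tip of $\alpha_i$ to $w$. As $\Gamma_i\cup\alpha_i$ is a tree, there is a map $\overline{U_i}\to\Gamma_i\cup\alpha_i$ which agrees with $\rho$ on the boundary of $U_i$ and sends $K_i$ to the tip. Replace $\rho$ by these maps on the sets $\overline{U_i}$.
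\end{proof}

Call a map $F:X\to Y$ \emph{collapsing} if some iterate $\hat F^N$, $N\geq1$, is constant on each fiber. There are two ways to preserve this property. The first is the mechanism of~\cite[Theorem B]{Roth}, and the second uses the base as a timer.

\begin{lemma}\label{lem:collapse}
Let $F$ be collapsing.
\begin{enumerate}[label=(\roman*)]
\item\label{it:fall} If $G:X\to Y$ agrees with $F$ on $\hat G(X)$, then $G$ is collapsing.
\item\label{it:timer} Every finite set $A\subset X$ has a neighborhood $U$ such that each $G:X\to Y$ which agrees with $F$ off $U$ is collapsing.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\hat F^N$ be constant on fibers. In case~\ref{it:fall} we have $\hat G^{N+1}=\hat F^N\circ\hat G$.

For~\ref{it:timer}, note that an orbit of $T$ visits $r(A)$ only finitely often. So there is a compact set $C\subset Z$ with nonempty interior such that $C'=\bigcup_{j<N}T^jC$ misses $r(A)$. Take $U=X\setminus r^{-1}(C')$. Then $\hat G^N=\hat F^N$ on $r^{-1}(C)$. If every orbit enters $C$ within $m$ steps, then $\hat G^{m+N}$ is constant on each fiber.
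\end{proof}

\subsection{Stages}\label{sec:stages}\strut\\
For $\Phi\subset X\times Y$ put $\Phi(x)=\{y ~|~ (x,y)\in\Phi\}$ and $\Phi(A)=\bigcup_{x\in A}\Phi(x)$. A \emph{relation} will mean an open set $\Phi\subset X\times Y$ all of whose values $\Phi(x)$ are nonempty and connected. A \emph{good selection} of $\Phi$ is a collapsing tree map whose graph lies in $\Phi$.

\begin{lemma}\label{lem:points}
Let $F$ be a good selection of a relation $\Phi$. Let $x_1,\ldots,x_k$ be distinct points outside a closed set $E\subset X$, and let $w_i\in\Phi(x_i)$. Then $\Phi$ has a good selection which agrees with $F$ on $E$ and sends each $x_i$ to $w_i$.
\end{lemma}
\begin{proof}
Choose connected open sets $D_i\ni F(x_i),w_i$ with $\overline{D_i}\subset\Phi(x_i)$. Choose disjoint open sets $U_i\ni x_i$ which miss $E$, satisfy $U_i\times D_i\subset\Phi$, and lie in the neighborhood given by Lemma~\ref{lem:collapse}~\ref{it:timer}. Apply Lemma~\ref{lem:graft} in each $U_i$.
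\end{proof}

A \emph{$\Phi$-chain of length $n$} is a sequence $x_0,\ldots,x_n\in X$ with $x_{j+1}\in q_{Tr(x_j)}(\Phi(x_j))$ for $j<n$. It \emph{joins} $x_0$ to $x_n$. A relation $\Phi$ is a \emph{stage} if
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} $\Phi$ has a good selection,
\item\label{S2} there is a compact set $S\subset Z\times Y$ whose slices $S_z=\{y~|~(z,y)\in S\}$ satisfy $S_z\subset\Phi(X_z)$ and $q_{Tz}(S_z)=X_{Tz}$ for all $z$, and
\item\label{S3} for some $z$ and $\ell\geq1$, each point of $X_z$ is joined to each point of $X_{T^\ell z}$ by a $\Phi$-chain of length $\ell$.
\end{enumerate}
For example, $X\times Y$ is a stage, with any constant map as a good selection.

\begin{lemma}\label{lem:uniform}
For every stage $\Phi$ there is $L\geq1$ such that for all $z\in Z$ and $n\geq L$, each point of $X_z$ is joined to each point of $X_{T^nz}$ by a $\Phi$-chain of length $n$.
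\end{lemma}
\begin{proof}
Take $S,z,\ell$ as in the definition. Let $\Lambda$ be the set of triples $(z',y,y')$ for which there are $y=y_0,y_1,\ldots,y_{\ell+1}=y'$ with $y_{j+1}\in\Phi(q(T^jz',y_j))$ for $j\leq\ell$. It is open. By~\ref{S2} and~\ref{S3}, the compact set $\{(z',y,y')~|~y'\in S_{T^\ell z'}\}\setminus\Lambda$ has no point with $z'=z$. Hence it has no point with $z'$ in some neighborhood $U$ of $z$. For $z'\in U$, therefore, chains of length $\ell+1$ join each point of $X_{z'}$ to each point of $X_{T^{\ell+1}z'}$.

Any chain can be prolonged forward. By~\ref{S2}, a chain starting in a fiber $X_{Tz'}$ can be prolonged backward into $X_{z'}$. So if every orbit enters $U$ within $m$ steps, we may take $L=m+\ell+1$.
\end{proof}

Finitely many chains in general position are enough to reach a whole fiber.

\begin{lemma}\label{lem:fan}
Let $\Phi$ be a stage, with $S$ and $L$ as above. Suppose that all the points $z_j=T^jz_0$ are regular. Let $W\subset Y$ be nonempty and open, $E\subset X$ thin, and $\epsilon>0$. Then there are connected open sets $W^i_j\subset Y$ of diameter less than $\epsilon$, $0\leq j\leq L+1$, and distinct avoidable points $a^i_j\in X_{z_j}\setminus E$, $0\leq j\leq L$, with $i$ running over a finite set, such that
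\[
W^i_0\subset W,\qquad a^i_j\in(W^i_j)^*,\qquad \overline{W^i_{j+1}}\subset\Phi(a^i_j),\qquad S_{z_L}\subset\bigcup_iW^i_{L+1}.
\]
\end{lemma}
\begin{proof}
Let $y\in S_{z_L}$. By~\ref{S2} and Lemma~\ref{lem:uniform} there are $y_0\in W$, $y_1,\ldots,y_{L+1}=y$ with $y_{j+1}\in\Phi(q_{z_j}(y_j))$. Since $\Phi$ is open, these points have connected open neighborhoods $W_j$ of diameter less than $\epsilon$ with $W_0\subset W$ and $q_{z_j}(W_j)\times\overline{W_{j+1}}\subset\Phi$. Keep finitely many such sequences whose last terms cover $S_{z_L}$. Now choose the points $a^i_j$ one at a time. By regularity $(W^i_j)^*\cap X_{z_j}$ is a nonempty open subset of the fiber. It remains so after removing $E$ and the points already chosen, and then it contains an avoidable point.
\end{proof}

\subsection{Making the values small}\label{sec:shrink}\strut\\
The first refinement brings a stage closer to the graph of a map.

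\begin{lemma}\label{lem:shrink}
For every stage $\Phi$ and $\epsilon>0$ there is a stage $\Phi'$ with $\overline{\Phi'}\subset\Phi$ whose values have diameter at most $2\epsilon$.
\end{lemma}
\begin{proof}
Let $F$ be a good selection of $\Phi$ and let $S$ be as in~\ref{S2}. Call a subset of $Y$ \emph{small} if it is open, connected, and of diameter less than $\epsilon$.

\emph{Covering $S$:} Given $(z,y)\in S$, choose $x\in X_z$ with $y\in\Phi(x)$ and a connected open set $D\ni y,F(x)$ with $\overline D\subset\Phi(x)$. As $Tz\neq z$, there is an open set $O\ni x$ with
\begin{equation}\label{box}
O\times\overline D\subset\Phi,\qquad F(O)\subset D,\qquad T(r(O))\cap r(O)=\emptyset.
\end{equation}
Choose a compact neighborhood $C\subset r(O)$ of $z$ and a small set $W$ with $y\in W\subset D$. By compactness we obtain finitely many quadruples $(O_k,D_k,C_k,W_k)$ such that the sets $C_k\times W_k$ cover $S$. Repeated use of Lemma~\ref{lem:sections} gives disjoint thin subsets of the $O_k$ whose images under $r$ contain the respective $C_k$. After shrinking the $O_k$ to neighborhoods of these subsets, we may assume that the $O_k$ are disjoint.

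We modify the selection in one $O_k$ after another. Let $G$ be the current good selection, which still equals $F$ on $O_k$. Put $U=O_k\setminus\hat G(X)$. Lemma~\ref{lem:sections} gives a thin set $K_k\subset U$ with $C_k\subset r(K_k)$. Lemma~\ref{lem:graft}, applied with $U$ and $D_k$, gives a tree map $H$ with graph in $\Phi$ and $H(K_k)\subset W_k$. A point of $\hat H(X)$ lies in $\hat G(X)$ or over $T(r(O_k))$, so by~\eqref{box} it is not in $U$. Thus $H$ is collapsing by Lemma~\ref{lem:collapse}~\ref{it:fall}. At the end we have a good selection $G$ with $G(K_k)\subset W_k$ for all $k$.

\emph{Realizing chains:} Take an orbit $z_0,z_1,\ldots$ of regular points and $N$ such that $\hat G^N(X_{z_0})$ is a single point $p$. Let $W_p\ni G(p)$ be a small set with $\overline{W_p}\subset\Phi(p)$. Apply Lemma~\ref{lem:fan} to the orbit of $z_{N+1}$, with $W=W_p$ and $E=\bigcup_kK_k$. By Lemma~\ref{lem:points} there is a good selection $F'$ with $F'(a^i_j)\in W^i_{j+1}$ for all $i,j$ which agrees with $G$ on $E\cup X_{z_0}\cup\cdots\cup X_{z_N}$.

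\emph{The new stage:} Let $(K,W)$ be any one of the pairs
\[
(K_k,W_k),\qquad(\{p\},W_p),\qquad(\{a^i_j\},W^i_{j+1}).
\]
Then $K\times\overline W\subset\Phi$ and $F'(K)\subset W$. So there is an open set $O\supset K$ with $\overline O\times\overline W\subset\Phi$ and $F'(O)\subset W$. Add finitely many further pairs $(O,W)$ with these two properties and with $W$ small, so that the sets $O$ cover $X$. Let $\Phi'$ be the union of all the boxes $O\times W$. Then $\overline{\Phi'}\subset\Phi$. Each value $\Phi'(x)$ is a nonempty union of small sets containing $F'(x)$, so it is connected and has diameter at most $2\epsilon$.

The map $F'$ gives~\ref{S1}. The pairs $(K_k,W_k)$ give~\ref{S2} with the same $S$. For~\ref{S3}, start anywhere in $X_{z_0}$ and follow the selection $F'$ for $N$ steps to $p$. From there we can continue through $a^i_0,\ldots,a^i_L$ for any $i$, and then to any point of the image of $W^i_{L+1}$ in the next fiber. These images cover that fiber.
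\end{proof}

\subsection{Forcing a visit to an open set}\label{sec:trap}\strut\\
We cannot send a whole fiber into a small open set $V$ at one time, because this contradicts~\ref{S2}. We will instead send into $V$ all points which did not start there. The chains which start in $V$ will take care of surjectivity.

\begin{lemma}\label{lem:trap}
Let $\Phi$ be a stage and let $V\subset X$ be nonempty and open. There are a stage $\Phi'\subset\Phi$, a point $z_0\in Z$, and $n\geq1$ such that every $\Phi'$-chain of length $n$ which starts in $X_{z_0}\setminus V$ ends in $V$.
\end{lemma}
\begin{proof}
Let $S$ and $L$ be as before. Since $r(V)$ is open, there is an orbit $z_0,z_1,\ldots$ of regular points with $z_0\in r(V)$. We abbreviate $X_j=X_{z_j}$ and $q_j=q_{z_j}$. These fibers are pairwise disjoint.

\emph{Steering the selection:} Take a good selection $F$ and $N$ such that $\hat F^N(X_L)$ is one point. Choose $n\geq2L+N$ with $z_n\in r(V)$. By Lemma~\ref{lem:uniform} a chain of length $n-L-N$ joins that point to a point of $V$. Use Lemma~\ref{lem:points} to make this chain an orbit segment, without changing $F$ on $X_L\cup\cdots\cup X_{L+N-1}$. Thus we may assume that
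\begin{equation}\label{steer}
\hat F^{\,n-L}(X_L)\subset V.
\end{equation}
Put $E=\hat F(X)$.

\emph{Exceptional points:} Apply Lemma~\ref{lem:fan} with this $E$, with $W=q_0^{-1}(V)$, and with any $\epsilon$. Let $A_j=\{a^i_j\}_i$ for $0\leq j\leq L$. Then $A_0\subset V$.

Since $r$ and $\Phi$ are open, the points $z_j$, $j<L$, have compact neighborhoods $C_j$ such that $\overline{W^i_{j+1}}\subset\Phi(X_z)$ for all $i$ and all $z\in C_j$. Take them disjoint from one another and from $z_L$. Remove from $S$ all the open sets
\[
\{(z,y) ~|~ z\in\Int C_j,\ q(Tz,y)\in(W^i_{j+1})^*\},
\]
and then add all the sets $C_j\times\overline{W^i_{j+1}}$. The result is compact. It still satisfies~\ref{S2}, because $(W^i_{j+1})^*\cap X_{Tz}\subset q_{Tz}(W^i_{j+1})$. Calling it $S$ again, we have
\begin{equation}\label{exceptional}
S_{z_j}\cap q_{j+1}^{-1}(A_{j+1})\subset\Phi(A_j)\quad\text{for }j<L,
\end{equation}
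since each point on the left side must come from one of the added sets.

For $L<j<n$ and $y\in S_{z_j}$, the set $\{x\in X_j~|~y\in\Phi(x)\}$ is nonempty and open in $X_j$, so it contains a point outside $E$. By compactness we can choose finite sets $A_j\subset X_j\setminus E$ for these $j$ in such a way that
\begin{equation}\label{late}
S_{z_j}\subset\Phi(A_j)\quad\text{for }L\leq j<n.
\end{equation}
Here the case $j=L$ comes from Lemma~\ref{lem:fan}.

\emph{Going around the exceptional points:} Let $j<L$. The set $R=q_{j+1}^{-1}(A_{j+1})$ is negligible. For $y\in S_{z_j}\setminus\Phi(A_j)$ choose $x\in X_j$ with $y\in\Phi(x)$. Then $y\notin R$ by~\eqref{exceptional}, and $F(x)\notin R$ because $A_{j+1}$ misses $E$. As $\Phi(x)\setminus R$ is connected and open, there is a connected open set $D$ with
\begin{equation}\label{detour}
y,F(x)\in D,\qquad\overline D\subset\Phi(x)\setminus R.
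\end{equation}
Let $\mathcal D_j$ be a finite family of such sets covering the compact set $S_{z_j}\setminus\Phi(A_j)$.

\emph{A corridor leading to $V$:} We choose closed sets $B_j\subset X_j$, $0\leq j\leq n$. Their interiors, and the neighborhoods in this paragraph, are taken within the fibers. Put $B_0=X_0\setminus V$. For $1\leq j\leq L$ the compact set
\[
(E\cap X_j)\cup\bigcup_{D\in\mathcal D_{j-1}}q_j(\overline D)
\]
misses $A_j$. Let $B_j$ be a closed neighborhood of it which also misses $A_j$. By~\eqref{steer} there is a closed neighborhood $B_n\subset V$ of $\hat F^{\,n-L}(X_L)$. For $j=n-1,\ldots,L+1$ in turn, let $B_j$ be a closed neighborhood of $\hat F^{\,j-L}(X_L)\subset E$ which misses $A_j$ and is mapped by $\hat F$ into $\Int B_{j+1}$. Altogether,
\[
B_j\cap A_j=\emptyset\quad\text{and}\quad\hat F(B_j)\subset\Int B_{j+1}\qquad\text{for }0\leq j<n.
\]

\emph{The new stage:} The set
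\[
\Psi=\Phi\setminus\bigcup_{j<n}\Big(B_j\times\big(Y\setminus q_{j+1}^{-1}(\Int B_{j+1})\big)\Big)
\]
is open and contains the graph of $F$. Let $\Phi'(x)$ be the component of $\Psi(x)$ containing $F(x)$. If $y\in\Phi'(x)$, choose a connected open set $D\ni y,F(x)$ with $\overline D\subset\Psi(x)$. For $x'$ near $x$ we have $F(x')\in D\subset\Psi(x')$, and so $D\subset\Phi'(x')$. Hence $\Phi'$ is a relation, and it satisfies~\ref{S1}.

We have $\Phi'(x)=\Phi(x)$ unless $x\in B_0\cup\cdots\cup B_{n-1}$. So~\ref{S3} holds at $z_n$ by Lemma~\ref{lem:uniform}, and~\ref{S2} needs to be checked only at the points $z_j$, $j<n$. There $\Phi'(A_j)=\Phi(A_j)$. By~\eqref{late}, a point of $S_{z_j}$ outside this set exists only if $j<L$, and then it lies in some $D\in\mathcal D_j$. Let $x$ be the point associated with $D$ in~\eqref{detour}. Since $q_{j+1}(D)\subset\Int B_{j+1}$, we get $D\subset\Psi(x)$, and therefore $D\subset\Phi'(x)$. This proves~\ref{S2}.

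Finally, a $\Phi'$-chain of length $n$ starting in $B_0$ passes through $B_1,\ldots,B_n$, and $B_n\subset V$.
\end{proof}

\subsection{Verification of minimality}\label{sec:limit}\strut\\
It remains to alternate the two refinements.

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Let $V_1,V_2,\ldots$ be a base of nonempty open sets for $X$. Start with $\Phi_0=X\times Y$. Obtain $\Phi_k$ from $\Phi_{k-1}$ by applying Lemma~\ref{lem:trap} with $V_k$ and then Lemma~\ref{lem:shrink} with $\epsilon=1/k$. The set $\bigcap_k\Phi_k=\bigcap_k\overline{\Phi_k}$ is compact and each of its values is a single point. So it is the graph of a continuous map $F:X\to Y$.

Every orbit segment of $\hat F$ is a $\Phi_k$-chain for all $k$. Hence for each $k$ there are $z$ and $n$ such that the open set $V_k\cup\hat F^{-n}(V_k)$ contains $X_z$. By compactness it contains $r^{-1}(U)$ for a neighborhood $U$ of $z$. Since $T$ is minimal, every orbit of $\hat F$ enters $r^{-1}(U)$, and therefore enters $V_k$.
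\end{proof}

\begin{thma}
Let $(Z,T)$ be an infinite minimal system and $Y$ a Peano continuum without free arcs. Then $Z\times Y$ admits a minimal map of the form $(z,y)\mapsto(Tz,F(z,y))$.
\end{thma}
\begin{proof}
We check that the identity of $Z\times Y$ gives an admissible sweep. An arc with nonempty interior in $Y$ contains a free arc. So all arcs are nowhere dense, which is~\ref{it:arcs}. For open $W$ we have $W^*=Z\times W$, so for~\ref{it:regular} it suffices to show that the negligible singletons are dense in $Y$.

Fix a countable base of connected open sets and a countable dense subset of $Y$. Suppose that $y$ disconnects a connected open set $D$. Each component of $D\setminus\{y\}$ is open and has $y$ in its closure, so $y$ also disconnects every smaller connected open neighborhood of $y$. Thus $y$ separates two points of the dense subset within some basic set. It then lies on every arc joining them in that set. Choosing one arc for each basic set and each such pair, we cover all these points $y$ by countably many arcs. The Baire category theorem finishes the proof.
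\end{proof}

\begin{remark}
The hypothesis on free arcs cannot simply be dropped, since the annulus $\TT\times[0,1]$ has no minimal map~\cite{BOT}. It is satisfied by all cubes of dimension at least two, by the Sierpi\'nski gasket and carpet, and by every dendrite with a dense set of endpoints.
\end{remark}

\section{Passing from products to manifolds}\label{sec:manifolds}

Let $M$ be a compact connected PL manifold of dimension $d\geq3$ with positive first Betti number. It need not fiber over the circle, but we will show that it has an admissible sweep over an irrational rotation. We first choose $r:M\to\TT$, and then take for $Y$ a polyhedron made of sections of $r$. For standard PL facts we refer to~\cite{RS}.

Triangulate $M\subset\R^m$ by the barycentric subdivision of a PL triangulation. Call a vertex \emph{low} if it is the barycenter of a simplex of dimension $0$ or $1$, and \emph{high} otherwise. Each $d$-simplex has two low vertices and $d-1\geq2$ high ones, so each $(d-1)$-simplex has vertices of both kinds. An epimorphism $\pi_1(M)\to\mathbb Z$ gives a connected infinite cyclic cover $\tilde M$ with generating deck transformation $\tau$. We lift the triangulation to $\tilde M$.

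Any two $d$-simplices of $\tilde M$ are joined by a \emph{gallery}, that is, a sequence of $d$-simplices in which consecutive terms share a $(d-1)$-face. The link of a vertex $v$ is a sphere or a ball, so two $d$-simplices containing $v$ are joined by a gallery all of whose terms contain $v$.

A \emph{height function} is a map $h:\tilde M\to\R$ which is affine on simplices, is nonconstant on every edge, and satisfies $h\circ\tau=h+1$. A simplex $\sigma$ \emph{crosses} $t\in\R$ if $t$ is interior to the interval $h(\sigma)$. Two edges are \emph{neighbors} if they lie in a common simplex. A set of edges is \emph{linked} if any two of its members are joined within the set by a sequence of successive neighbors.

\begin{lemma}\label{lem:height}
There is a height function such that
\begin{enumerate}[label=(\roman*)]
\item\label{it:updown} every vertex is adjacent to a vertex of greater height and to one of smaller height, and
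\item\label{it:linked} for every $t$ the set of edges crossing $t$ is nonempty and linked.
\end{enumerate}
\end{lemma}
\begin{proof}
Galleries show that the high vertices span a connected graph in $\tilde M$. So in $M$ they span a connected graph containing a simple cycle whose lifts are not closed. Orient the cycle so that its lift from a vertex $v$ ends at $\tau^kv$ with $k>0$, and let $\ell$ be its length. Attach trees to the cycle to reach all high vertices of $M$, directing their edges toward the cycle. Define $g$ on the high vertices of $\tilde M$ so that $g\circ\tau=g+1$ and $g$ increases by $k/\ell$ along each lifted directed edge. Then each high vertex is adjacent to a high vertex with greater $g$. In the same way define $g$ on the low vertices so that each is adjacent to a low vertex with smaller $g$. After a small equivariant perturbation, $g$ has distinct values at the ends of every edge. Let $B$ be the largest difference of these values.

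Call an edge \emph{mixed} if it has a low end and a high end. Each $(d-1)$-simplex contains a mixed edge. Galleries therefore show that the set of all mixed edges is linked, and so is the set of mixed edges at any one vertex. Only finitely many mixed edges have both ends in $g^{-1}([-2B,1+2B])$. Include them in a finite, nonempty, linked set $\mathcal E$ of mixed edges. Put $h=g+H$ on high vertices and $h=g-H$ on low vertices, where $H>B$ is so large that all edges of $\mathcal E$ cross all $t\in[0,1]$. On each mixed edge the high end has greater height, and~\ref{it:updown} follows.

For~\ref{it:linked} we may assume $t\in[0,1]$. We must join each edge $e$ crossing $t$ to $\mathcal E$ through edges crossing $t$. If both ends of $e$ are high, join its upper end to a low vertex of a $d$-simplex containing $e$. This gives a mixed neighbor crossing $t$. The case of two low ends is symmetric. So let $e=ba$ with $b$ low and $a$ high.

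If $g(a)\geq t-B$ and $g(b)\leq t+B$, then $e\in\mathcal E$. Suppose that $g(a)<t-B$. Then every low vertex adjacent to $a$ has height below $t$, so all mixed edges at $a$ cross $t$. Choose an adjacent high vertex $a'$ with $g(a')>g(a)$ and a low vertex $b'$ of a $d$-simplex containing $aa'$. We can pass from $ba$ to $b'a$, and then to $b'a'$, through edges crossing $t$. As $g$ takes finitely many values in each bounded interval, repeating this step leads to an edge whose high end has $g$-value in $[t-B,t]$. That edge is in $\mathcal E$. The case $g(b)>t+B$ is symmetric.
\end{proof}

Fix such an $h$. It induces a map $r:M\to\TT$, and we identify the fiber $M_z$ with $h^{-1}(t)$ when $z=t\bmod1$. The link of a vertex $v$ is connected, has no vertex of height $h(v)$, and has vertices both above and below that height. So $v$ lies in a simplex crossing $h(v)$. It follows that $M_z$ is a finite union of $(d-1)$-dimensional convex polytopes, namely the slices $\sigma\cap h^{-1}(t)$ of the $d$-simplices crossing $t$.

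A \emph{section} is a map $s:\R\to\tilde M$ with $h(s(t))=t$ and $s(t+1)=\tau s(t)$. By projecting to $M$ we regard sections as points of the normed space $C(\TT,\R^m)$. Finitely many sections are \emph{compatible} if at each $t$ their values lie in a common simplex. Their convex hull then consists of sections, and we call it a \emph{block}. Two sections are \emph{equivalent} if they are joined by a finite sequence of sections in which consecutive terms are compatible.

A \emph{track} in a simplex $\sigma$ is an edge path from its lowest to its highest vertex along which $h$ increases. We parametrize it by height, as a map $\pi:h(\sigma)\to\sigma$. Every edge of $\sigma$ lies on a track, so $\sigma\cap h^{-1}(t)$ is the convex hull of the points $\pi(t)$.

Say that a section $s$ \emph{follows $\sigma$ at $t_0\in h(\sigma)$} if $s(t)\in\sigma$ for all $t\in I\cap h(\sigma)$, where $I$ is some open interval around $t_0$. We may take $I$ shorter than $1$. Choose $\varphi:\R\to[0,1]$ supported in $I$ and equal to $1$ near $t_0$. For each track $\pi$ in $\sigma$ put
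\begin{equation}\label{push}
s_\pi=(1-\varphi)s+\varphi\pi\quad\text{on }I\cap h(\sigma).
\end{equation}
Repeat this change equivariantly and let $s_\pi=s$ elsewhere. Then $s_\pi$ is a section. Indeed, it is continuous at any endpoint of $h(\sigma)$ in $I$, because the slice of $\sigma$ there is a single point. The section $s$ and all the $s_\pi$ are compatible, and the sections in their block pass through all points of $\sigma$ with height near $t_0$.

\begin{lemma}\label{lem:class}
There is a section $s$ such that for every $d$-simplex $\sigma$ and every $t\in h(\sigma)$, some section equivalent to $s$ follows $\sigma$ at $t$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:height}~\ref{it:linked} and compactness, there are $0=t_0<\cdots<t_k=1$ and edges $e_1,\ldots,e_k$ such that $e_i$ crosses every point of $[t_{i-1},t_i]$. Put $e_{k+1}=\tau e_1$. Join $e_i$ to $e_{i+1}$ by successive neighbors crossing $t_i$. All of them cross every point of a short interval around $t_i$. Divide this interval into pieces. On alternate pieces let $s$ run along the successive edges, and on the pieces in between pass from one edge to the next by convex combinations in their common simplex. Away from the short intervals let $s$ run along the $e_i$, and extend equivariantly. At every $t$, this section follows some simplex crossing $t$.

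Fix $t$. Call a simplex $\sigma$ with $t\in h(\sigma)$ \emph{reached} if a section equivalent to $s$ follows it at $t$. If $\sigma$ is reached, then by~\eqref{push} so is each edge $e\subset\sigma$ with $t\in h(e)$. If an edge crossing $t$ is reached, then so is each simplex containing it. By Lemma~\ref{lem:height}~\ref{it:linked}, all simplices crossing $t$ are reached.

It remains to treat a $d$-simplex $\sigma$ whose lowest or highest vertex $v$ has height $t$. By symmetry assume that $v$ is lowest. In the link of $v$ choose an edge path $w_0,\ldots,w_{l+1}$ with $w_0\in\sigma$, such that $w_{l+1}$ is its only vertex of height below $t$. The triangle $vw_lw_{l+1}$ crosses $t$, so the edge $vw_l$ is reached. A section which follows an edge $vw_j$, $j\leq l$, at $t$ also follows every simplex containing this edge and having $v$ as its lowest vertex. So we reach in turn $vw_{l-1}w_l$, $vw_{l-1},\ldots,vw_0$, and finally $\sigma$.
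\end{proof}

Call a block $P$ \emph{full} if there are disjoint open sets $U_\sigma\subset(0,1)$ with dense union, indexed by finitely many $d$-simplices, such that $\{s(t)~|~s\in P\}$ is a $(d-1)$-dimensional subset of $\sigma$ whenever $t\in U_\sigma$.

\begin{lemma}\label{lem:full}
Every block is contained in a full block.
\end{lemma}
\begin{proof}
Let $s_1,\ldots,s_k$ span the block. The closed sets $\{t~|~s_1(t),\ldots,s_k(t)\in\sigma\}$, for finitely many $d$-simplices $\sigma$, cover $[0,1]$. So they contain disjoint open sets $U_\sigma\subset(0,1)$ with dense union. Let $\varphi_\sigma(t)$ be the distance from $t$ to $\R\setminus U_\sigma$. For each $\sigma$ and each track $\pi$ in $\sigma$, add the section equal to $(1-\varphi_\sigma)s_1+\varphi_\sigma\pi$ on $U_\sigma$ and to $s_1$ on the rest of $[0,1]$. The enlarged family is compatible. For $t\in U_\sigma$ the values of its block lie in $\sigma$ and include a homothetic copy of the $(d-1)$-dimensional slice $\sigma\cap h^{-1}(t)$.
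\end{proof}

\begin{thmb}
Every compact connected PL manifold of dimension at least three with positive first Betti number admits a minimal map. The manifold may have boundary.
\end{thmb}
\begin{proof}
By Lemma~\ref{lem:class}, the construction~\eqref{push}, and compactness, there are finitely many blocks, all within one equivalence class, whose sections pass through every point of $M$. Add finitely many segments between compatible sections to make their union connected. Enlarge each of these blocks and segments to a full block, and let $Y$ be the union. It is a compact connected polyhedron in a finite-dimensional subspace of $C(\TT,\R^m)$. Evaluation $q(z,s)=s(z)$ gives a sweep of $M$ over $\TT$ in which each $q_z$ is linear. Let $T$ be an irrational rotation. By Proposition~\ref{prop:main} it suffices to check admissibility.

\emph{Thin arcs:} Two distinct points of a connected open subset of $Y$ are joined in it by a polygonal arc. The image of this arc under $q_z$ is a finite union of segments and points. It is nowhere dense in $M_z$, since $d-1\geq2$. This is~\ref{it:arcs}.

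\emph{Avoidable points:} Triangulate $Y$ linearly and fix $z$. Discard from $M_z$ the images of those simplices on which $q_z$ has rank at most one. A dense set remains. Let $x$ belong to it and put $R=q_z^{-1}(x)$. In each simplex $\Delta$ of $Y$, the set $R$ is empty or lies in an affine subspace of codimension at least two. In particular $R$ is nowhere dense. Let $y\in Y$, let $\Delta_0$ be the smallest simplex containing $y$, and let $B$ be an open ball in $Y$ around $y$ which meets only simplices $\Delta\supset\Delta_0$. The sets $(B\cap\Delta)\setminus R$ are connected, and they all contain the nonempty set $(B\cap\Delta_0)\setminus R$. So $B\setminus R$ is connected. Now suppose $D$ is connected and open and $D\setminus R$ splits into two disjoint nonempty open sets. Some $y\in D$ lies in the closure of both, and a small ball around $y$ gives a contradiction. Thus $R$ is negligible and $x$ is avoidable.

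\emph{Regular points:} Each of the finitely many full blocks comes with an open dense set $\bigcup_\sigma U_\sigma$. Let $t$ belong to all these sets, and let $W\subset Y$ be nonempty and open. Then $W$ meets one of the blocks $P$, and $t\in U_\sigma$ for one of its simplices $\sigma$. As evaluation at $t$ has rank $d-1$ on $P$, the set $W\cap P$ contains the convex hull of $d$ sections $s_1,\ldots,s_d$ with affinely independent values at $t$. The barycenter $x$ of these values is an interior point of $\sigma$. For $x'$ near $x$, the points $s_i(h(x'))$ form an affine basis of the level of $\sigma$ through $x'$. The coordinates of $x'$ in this basis vary continuously, so they stay positive. Hence $x\in W^*$. Together with the previous paragraph, this shows that the regular points contain an open dense subset of $\TT$. By the Baire category theorem they contain a whole forward orbit of $T$, which is~\ref{it:regular}.
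\end{proof}

\begin{corollary}\label{cor:class}
Let $M$ be a compact connected $3$-manifold with nonempty boundary, or a closed connected orientable PL $4$-manifold. Then $M$ admits a minimal map if and only if its first Betti number is positive.
\end{corollary}
\begin{proof}
Every compact $3$-manifold has a PL structure~\cite{Bing}, so Theorem B gives sufficiency. If the first Betti number is zero, then all rational homology of $M$ in odd degrees vanishes; in the second case we use Poincar\'e duality. For any $f:M\to M$, the Lefschetz number of $f^k$ is then $\lambda_1^k+\cdots+\lambda_p^k$, where $\lambda_1=1,\ldots,\lambda_p$ are the nonzero eigenvalues of $f$ on homology. By Newton's identities these sums cannot vanish for all $k\geq1$. So $f$ has a periodic point and is not minimal.
\end{proof}

\begin{remark}
A homeomorphism of a compact polyhedron with nonzero Euler characteristic has a periodic point~\cite{Fuller}. So the product of two closed surfaces of genus two has a minimal map but no minimal homeomorphism. Thus the converse of the theorem in~\cite{BK} fails even for closed manifolds. On the other hand, the hypothesis of Theorem B is not necessary in general, as the odd-dimensional spheres show~\cite{FH}.
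\end{remark}

\section{Application: a proper minimal set with nonempty interior}\label{sec:solution}

A solid torus fits inside a coordinate chart, so Theorem A can be used in any manifold of dimension at least three, whatever its topology.

\begin{thmc}
Every manifold of dimension at least three has a continuous self-map with a proper minimal set whose interior is nonempty.
\end{thmc}
\begin{proof}
Let $M$ have dimension $d\geq3$. Choose a closed $d$-cube $Q$ in a chart of $M$, and in the interior of $Q$ a closed tubular neighborhood $K$ of a round circle. Then $K$ is a proper subset of $M$ with nonempty interior, homeomorphic to $\TT\times[0,1]^{d-1}$. The cube $[0,1]^{d-1}$ has no free arcs, so Theorem A, applied to an irrational rotation, gives a minimal map $f:K\to K$. By the Tietze theorem $f$ extends to a map $M\to Q\subset M$, and $K$ is a minimal set of the extension.
\end{proof}

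\begin{thebibliography}{99}

\bibitem{Bing} R.~H. Bing, \emph{Locally tame sets are tame}, Ann. of Math. (2) \textbf{59} (1954), 145--158.

\bibitem{BOT} A. Blokh, L. Oversteegen and E.~D. Tymchatyn, \emph{On minimal maps of $2$-manifolds}, Ergodic Theory Dynam. Systems \textbf{25} (2005), 41--57.

\bibitem{BK} J.~P. Boro\'nski and G. Kozlowski, \emph{On minimal manifolds}, Proc. Amer. Math. Soc. \textbf{149} (2021), 2669--2672.

\bibitem{DM} M. Dirb\'ak and P. Mali\v{c}k\'y, \emph{On the construction of non-invertible minimal skew products}, J. Math. Anal. Appl. \textbf{375} (2011), 436--442.

\bibitem{FH} A. Fathi and M.~R. Herman, \emph{Existence de diff\'eomorphismes minimaux}, Ast\'erisque \textbf{49} (1977), 37--59.

\bibitem{Fuller} F.~B. Fuller, \emph{The existence of periodic points}, Ann. of Math. (2) \textbf{57} (1953), 229--230.

\bibitem{GW} S. Glasner and B. Weiss, \emph{On the construction of minimal skew products}, Israel J. Math. \textbf{34} (1979), 321--336.

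\bibitem{KST08} S. Kolyada, L'. Snoha and S. Trofimchuk, \emph{Proper minimal sets on compact connected $2$-manifolds are nowhere dense}, Ergodic Theory Dynam. Systems \textbf{28} (2008), 863--876.

\bibitem{KST14} S. Kolyada, L'. Snoha and S. Trofimchuk, \emph{Minimal sets of fibre-preserving maps in graph bundles}, Math. Z. \textbf{278} (2014), 575--614; arXiv:1303.0374.

\bibitem{Nadler} S.~B. Nadler, Jr., \emph{Continuum theory. An introduction}, Marcel Dekker, New York, 1992.

\bibitem{Roth} S. Roth, \emph{Dynamics on dendrites with closed endpoint sets}, arXiv preprint, July 2019.

\bibitem{RS} C.~P. Rourke and B.~J. Sanderson, \emph{Introduction to piecewise-linear topology}, Springer, 1972.

\end{thebibliography}

\end{document}
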